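\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Embeddings of Decomposition Spaces into $W^{k,q}$ for $2<q<\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Decomposition spaces, Sobolev spaces, shearlets, coorbit spaces, reverse H\"older inequality, $\Lambda(q)$ sets}

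\begin{abstract}
Voigtlaender characterized the embeddings $\D(\Q,L^p,Y)\emb W^{k,q}(\R^d)$ of decomposition spaces into Sobolev spaces for $q\le2$ and $q=\infty$. We treat the remaining range $2<q<\infty$.

For an arbitrary regular covering $\Q$, we collect the sets of $\Q$ into ellipsoids and define a scale $K^s$ of sequence spaces of Herz type. An embedding of $Y$ into $K^1$ is necessary, and an embedding into $K^s$ for some $s>q'$ is sufficient. For $p=q$, the same $\ell^2$ condition has to be added on both sides. Neither exponent can be improved. For $Y=\ell^r_u$ we obtain a \emph{complete characterization} whenever the weight satisfies a reverse H\"older inequality.

We also show that a criterion involving only the volumes of the sets, the sizes of their frequencies and the weight cannot exist for any $r>q'$, and that the problem for arbitrary weights contains that of describing the $\Lambda(q)$ sets.

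Finally, we settle all of Voigtlaender's examples for all parameters. In particular, we prove his conjecture on shearlet smoothness spaces and determine the embeddings of the shearlet coorbit spaces in the plane.
\end{abstract}
\maketitle

\section{Introduction}

Decomposition spaces go back to Feichtinger and Gr\"obner \cite{FG}. We use the Fourier-analytic variant of \cite{BN,V}. A covering $\Q=(Q_i)_{i\in I}$ of an open set of frequencies and a subordinate partition of unity $(\varphi_i)_{i\in I}$ split a distribution into band-limited pieces. Given a sequence space $Y$, one sets
\[
\|f\|_{\D(\Q,L^p,Y)}=\big\|(\|\varphi_i(D)f\|_p)_{i\in I}\big\|_Y .
\]
Besov spaces, $\alpha$-modulation spaces, shearlet smoothness spaces and many wavelet coorbit spaces arise in this way.

Voigtlaender \cite{V} studied the embedding
\begin{equation}\label{E}
\D(\Q,L^p,Y)\emb W^{k,q}(\R^d)
\end{equation}
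for regular coverings $Q_i=T_iQ_i'+b_i$. Put
\[
V_i=|\det T_i|,\qquad \rho_i=1+|b_i|+\|T_i\|,\qquad w_i=V_i^{\frac1p-\frac1q}\rho_i^k .
\]
His main theorem settles the cases $q\le2$ and $q=\infty$. For $2<q<\infty$ and $p\le q$, it says that $Y\emb\ell^{q'}_w$ is sufficient for \eqref{E} and that $Y\cap\ell_0\emb\ell^q_w$ is necessary. Here $\ell_0$ is the space of finitely supported sequences. The gap between these conditions is left open in \cite{V}. For shearlet coorbit spaces, for example, it amounts to an open set of parameters.

\subsection{Our results}

Throughout, $2<q<\infty$, $0<p\le\infty$ and $k\in\N_0$. The new ingredient is the following way of recording where the sets $Q_i$ lie.

\begin{defn}
A \textbf{grouping} of $\Q$ is a partition $I=\biguplus_{j\in J}I_j$, with empty parts allowed, together with matrices $A_j\in\mathrm{GL}(\R^d)$ and points $\xi_j\in\R^d$ such that
\[
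\sup_{j\in J}\ \sup_{i\in I_j}\big(\|A_j^{-1}T_i\|+|A_j^{-1}(b_i-\xi_j)|\big)<\infty .
\]
We write $W_j=|\det A_j|$ and $D_{jl}=\|A_j^{-1}A_l\|+\|A_l^{-1}A_j\|$. The grouping is
\begin{itemize}
\item \textbf{separated} if $\sup_j\sum_lD_{jl}^{-\varepsilon}<\infty$ for every $\varepsilon>0$;
\item \textbf{nested} if $J\subset\Z$, $\xi_j=0$ and $A_j=A^j$, where all eigenvalues of $A$ have modulus greater than $1$.
\end{itemize}
\end{defn}

Nested groupings are separated. \emph{Every} covering has a nested grouping, namely the \textbf{dyadic grouping} $I_j=\{i:2^{j-1}<|b_i|+\|T_i\|\le2^j\}$ with $A=2\,\id$. The \textbf{trivial grouping} has $J=I$, $I_i=\{i\}$, $A_i=T_i$ and $\xi_i=b_i$.

Let $\mu$ be the measure on $I$ with $\mu(\{i\})=V_i$. For a sequence $c$ put $\tilde c_i=V_i^{1/p-1}|c_i|$. For $1\le s<\infty$ we define sequence spaces $K^s$ and $\mathcal L$ by
\[
\|c\|_{K^s}=\Big(\sum_{j\in J}\Big[W_j^{\frac1{q'}-\frac1s}\,\|\tilde c\|_{L^s(I_j,\mu)}\Big]^q\Big)^{1/q},
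\qquad
\|c\|_{\mathcal L}=\|\tilde c\|_{L^{q',q}(I,\mu)},
\]
where $L^{q',q}$ is the Lorentz space. For a sequence space $X$, let $\|c\|_{X_{\rho^k}}=\|(\rho_i^kc_i)_i\|_X$.

\begin{thm}\label{main}
Let $\Q$ be a regular covering and let $Y\ne\{0\}$ be a $\Q$-regular sequence space.
\begin{enumerate}
\item If \eqref{E} holds, then $p\le q$, and $Y\cap\ell_0\emb K^1_{\rho^k}$ for every grouping. If $p=q$, then also $Y\cap\ell_0\emb\ell^2_{\rho^k}$.
\item Conversely, \eqref{E} holds in each of the following cases:
\begin{enumerate}
\item $p<q$, and $Y\emb K^s_{\rho^k}$ for some $s>q'$ and some separated grouping;
\item $p=q$, $Y\emb\ell^2_{\rho^k}$, and $Y\emb K^s_{\rho^k}$ for some $s>q'$ and some nested grouping;
\item $p<q$ and $Y\emb\mathcal L_{\rho^k}$.
\end{enumerate}
\end{enumerate}
\end{thm}

The necessary condition of \cite{V} is the case of the trivial grouping in (1). The sufficient condition of \cite{V} is that of (2c) with the smaller space $L^{q'}$ in place of $L^{q',q}$. For $p=q$, see Remark \ref{sum}.

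Now let $Y=\ell^r_u$ with a $\Q$-moderate weight $u$. If $r\le q'$, both conditions of \cite{V} say that $w/u$ is bounded. So let $q'<r\le\infty$ and define
\begin{equation}\label{lambda}
\sigma=\frac1{q'}-\frac1r,\qquad
\Omega_i=V_i^{\frac1p+\frac1r-1}\,\frac{\rho_i^k}{u_i},\qquad
\lambda_j(t)=W_j^{\sigma}\Big(\frac1{W_j}\sum_{i\in I_j}V_i\,\Omega_i^t\Big)^{1/t}.
\end{equation}

\begin{thm}\label{char}
Let $\Q$ be a regular covering and $Y=\ell^r_u$ with $r>q'$. Fix a grouping which is separated, and nested if $p=q$. Assume the reverse H\"older inequality
\begin{equation}\label{RH}
\lambda_j(t)\le C\,\lambda_j(r')\qquad\text{for all }j\in J,
\end{equation}
with some $C>0$ and some $t\in(1/\sigma,\infty)$. Then \eqref{E} holds if and only if
\[
p\le q,\qquad\lambda(r')\in\ell^{q\cdot(r/q)'}(J),\qquad\text{and, if $p=q$,}\qquad\rho^k/u\in\ell^{2\cdot(r/2)'}(I).
\]
\end{thm}

Condition \eqref{RH} holds in particular if the weight is \textbf{flat}, by which we mean that $\mu(I_j)\asymp W_j$ and $\Omega_i\asymp\omega_j$ for $i\in I_j$ and suitable numbers $\omega_j$. Then $\lambda_j(t)\asymp W_j^\sigma\omega_j$ for every $t$. Within a group, the sets $Q_i$ may have arbitrary shapes, orientations and volumes.

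One would like to have a criterion as in \cite{V}, with no hypothesis on the weight. Our last theorem shows that there is none, even for the uniform covering $\U=(i+(-1,1)^d)_{i\in\Z^d}$. Recall that $\Gamma\subset\Z^d$ is a \textbf{$\Lambda(q)$ set} with constant $L$ if $\|\sum_{i\in\Gamma}c_ie(i\cdot x)\|_{L^q([0,1]^d)}\le L\|c\|_{\ell^2}$ for all $c\in\ell_0$.

\begin{thm}\label{sharp}
Let $\Q=\U$ and $p\le q$.
\begin{enumerate}
\item For every $r>q'$ there are a weight $u$ and a permutation $\pi$ of $\Z^d$, with $|\pi(i)|/|i|\to1$ as $|i|\to\infty$, such that $u$ and $u\circ\pi$ are moderate and \eqref{E} holds for $Y=\ell^r_u$ but fails for $Y=\ell^r_{u\circ\pi}$.
\item Let $\varnothing\ne\Gamma\subset\Z^d$ and $u_i=\rho_i^k\,2^{\dist(i,\Gamma)}$. Then \eqref{E} holds for $Y=\ell^2_u$ if and only if $\Gamma$ is a $\Lambda(q)$ set.
\item For the dyadic grouping, Theorem \ref{main}(1) becomes false if $K^1$ is replaced by any $K^s$ with $s>1$. Parts (2a) and (2b) become false for $s=q'$.
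\end{enumerate}
\end{thm}

The two spaces in (1) have the same data $(V_i,\rho_i,u_i)$, up to relabelling and constant factors. Thus these data decide \eqref{E} precisely when $r\le q'$.

\subsection{Comparison with earlier results}

To our knowledge, \cite{V} is still the best result for general coverings. Its criteria were applied to anisotropic Besov spaces by Bartusel and F\"uhr \cite{BF} and to three-dimensional shearlet coorbit spaces by F\"uhr and Koch \cite{FK}, and both papers inherit the gap. One can also pass through a Besov space by means of \cite{V2}. This requires $\Q$ to be compatible with the dyadic covering, and it misses endpoints.

Sharp results are known for particular coverings, and we claim no novelty for these special cases:
\begin{itemize}
\item Franke \cite{Fr} treated Besov spaces. For dominating mixed smoothness, see Temlyakov \cite{Te} and Hansen and Vyb\'iral \cite{HV}.
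\item Kobayashi and Sugimoto \cite{KS} and Lu \cite{Lu} treated modulation spaces, and Kato \cite{Ka} treated $\alpha$-modulation spaces with $p=q$.
\item For the parabolic covering, closely related embeddings hold for the Hardy spaces for Fourier integral operators \cite{HPR} and their Besov analogues \cite{RS}.
\end{itemize}

Several ideas in the proofs are borrowed. Part (2c) is a version of the Hardy--Littlewood--Paley inequality. Lemma \ref{sep} extends a lemma of Temlyakov \cite{Te} from dyadic rectangles to ellipsoids, by his method. The use of the sharp maximal function to sum dyadic pieces in $\ell^q$ follows Pramanik, Rogers and Seeger \cite{PRS}. Proposition \ref{paley} is modelled on Fefferman's condition for multipliers of $H^1$, see \cite{SS}, and Proposition \ref{ros} has the form of Rosenthal's inequality \cite{Ro}. Necessary conditions given by averages over intervals occur in Nursultanov's work \cite{Nu}. What we add is that these estimates hold for every regular covering, and that they match the necessary conditions.

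\subsection{Structure of the paper}

Section \ref{s2} contains the definitions and a geometric lemma. The two halves of Theorem \ref{main} are proved in Sections \ref{s3} and \ref{s4}. We deduce Theorem \ref{char} in Section \ref{s5} and prove Theorem \ref{sharp} in Section \ref{s6}. Section \ref{s7} treats the examples.

\subsection{Notation}

We write $e(t)=\exp(2\pi\sqrt{-1}\,t)$ and $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$. The \textbf{spectrum} of $f$ is the support of $\widehat f$. The Fourier multiplier with symbol $m$ is $m(D)$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, so that $\|f\|_{W^{k,q}}\asymp\|\langle D\rangle^kf\|_q$. The open ball of radius $R$ about $0$ is $B_R$, and $\mathbf e_1$ is the first unit vector. As in \cite{V}, $\|c\|_{\ell^r_u}=\|uc\|_{\ell^r}$, and $s\cdot(r/s)'$ is the exponent with reciprocal $(\frac1s-\frac1r)_+$. Implied constants may depend on the covering, the grouping, $Y$ and the exponents.

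\section{Decomposition Spaces and Groupings}\label{s2}

We recall the setting of \cite[Section 2]{V} and list the standard estimates that we need. We then show that the sets of a regular covering can be enlarged without losing bounded overlap.

\subsection{Regular coverings and decomposition spaces}

Let the nonempty sets $Q_i=T_iQ_i'+b_i$, with $T_i\in\mathrm{GL}(\R^d)$, have an open union $\OO$. Put $i^*=\{l:Q_l\cap Q_i\neq\varnothing\}$. The covering is \textbf{regular} if the following hold:
\begin{itemize}
\item $\sup_i|i^*|<\infty$, $\sup_i\sup_{l\in i^*}\|T_i^{-1}T_l\|<\infty$, and the sets $Q_i'$ lie in a fixed ball.
\item There are $\varphi_i\in C_c^\infty(\R^d)$, supported in $Q_i$, with $\sum_i\varphi_i=1$ on $\OO$, such that the functions $\varphi_i(T_i\cdot+b_i)$ are bounded in $C^n_b$ for each $n$.
\end{itemize}
The additional assumption of tightness in \cite{V} will not be needed. Let $i^{n*}$ be the $n$-fold iterated set of neighbours, $Q_i^{n*}=\bigcup_{l\in i^{n*}}Q_l$ and $\varphi_i^{n*}=\sum_{l\in i^{n*}}\varphi_l$. Then $\varphi_i^{(n+1)*}=1$ on $Q_i^{n*}$.

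A solid quasi-Banach sequence space $Y$ is \textbf{$\Q$-regular} if $c\mapsto(\sum_{l\in i^*}c_l)_i$ is bounded on $Y$. An example is $\ell^r_u$ with a \textbf{moderate} weight, that is, $u_l\asymp u_i$ for $l\in i^*$. The space $\D=\D(\Q,L^p,Y)$ consists of the inverse Fourier transforms of distributions on $\OO$ for which $\|f\|_\D<\infty$. The embedding \eqref{E} means that there is a bounded linear map $\iota:\D\to W^{k,q}$ with $\iota f=f$ whenever $\widehat f\in C_c^\infty(\OO)$.

\subsection{Band-limited functions}

Let $0<p\le t\le\infty$. The inequalities of Nikolskii and Bernstein \cite[Chapter 1]{Tr} state that
\begin{align}
\|g\|_t&\lesssim|\det A|^{\frac1p-\frac1t}\|g\|_p&&\text{if $g$ has spectrum in $\xi+AB_1$},\label{nik}\\
\|\partial^\alpha g\|_p&\lesssim R^{|\alpha|}\|g\|_p&&\text{if $g$ has spectrum in $B_R$}.\label{bern}
\end{align}
An \textbf{admissible family} is a finite family of functions $f_i\in L^p$ with spectra in $Q_i$. We always write $c_i=\|f_i\|_p$, with $c_i=0$ for the remaining indices. By \cite[Lemma 3.1]{V}, $\|\sum f_i\|_t\lesssim\|(\|f_i\|_t)_i\|_{\ell^{t'}}$ for $t\ge2$. With \eqref{nik}, this gives
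\begin{equation}\label{HY}
\Big\|\sum f_i\Big\|_t\lesssim\|\tilde c\|_{L^{t'}(I,\mu)}\qquad\text{for }\max\{p,2\}\le t\le\infty .
\end{equation}

Next, let $(g_i)$ be a finite family with $\widehat g_i\in C_c^\infty$ supported in $Q_i^{2*}$. Then $\varphi_l(D)g_i=0$ unless $l\in i^{3*}$. In that case $\|\varphi_l(D)g_i\|_p\lesssim\|g_i\|_p$, by Young's inequality or, for $p<1$, by \cite[Corollaries 2.7 and 2.16]{V}. Since $Y$ is $\Q$-regular,
\begin{equation}\label{test}
\Big\|\sum g_i\Big\|_\D\lesssim\big\|(\|g_i\|_p)_i\big\|_Y .
\end{equation}

Finally, suppose that $|\xi_\nu|\asymp a2^n$ on the spectrum of $F_n$, for a fixed coordinate $\nu$ and some $a>0$. The Littlewood--Paley inequality and Minkowski's inequality give, on $\R^d$ and on the torus, uniformly in $a$,
\begin{equation}\label{LP}
\Big\|\sum F_n\Big\|_q\lesssim\Big(\sum\|F_n\|_q^2\Big)^{1/2}.
\end{equation}

\subsection{Enlarging the sets}

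\begin{lem}\label{enl}
There are $\delta\in(0,1)$ and $C>0$ such that the open sets $P_i=Q_i^*+T_iB_\delta$ satisfy $P_i\subset Q_i^{2*}\subset b_i+T_iB_C$. These sets have bounded overlap. For every grouping there is $C'>0$ with $P_i\subset\xi_j+A_jB_{C'}$ for $i\in I_j$, and $\mu(I_j)\lesssim W_j$.
\end{lem}

\begin{proof}
For $l\in i^{2*}$, the matrices $T_l^{-1}T_i$ and their inverses are uniformly bounded. This gives $Q_i^{2*}\subset b_i+T_iB_C$. It also shows that the functions $\varphi_i^{2*}(T_i\cdot+b_i)$ are uniformly Lipschitz. As $\varphi_i^{2*}=1$ on $Q_i^*$, this function has no zero on $P_i$ if $\delta$ is small. Hence $P_i\subset Q_i^{2*}$.

A point of $Q_l$ lies in $Q_i^{2*}$ only if $i\in l^{3*}$, so the overlap is bounded. The inclusion $P_i\subset\xi_j+A_jB_{C'}$ follows from the definition of a grouping. Since $|P_i|\gtrsim V_i$, we get $\mu(I_j)\lesssim W_j$.
\end{proof}

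By H\"older's inequality, it follows that
\begin{equation}\label{mono}
K^{s_2}\emb K^{s_1}\qquad\text{for }s_1\le s_2 .
\end{equation}

\section{Sufficient Conditions}\label{s3}

In this section we prove Theorem \ref{main}(2). We first reduce it to an inequality for finite sums, and then treat the cases $p<q$ and $p=q$ in turn.

We say that a solid quasi-normed sequence space $X$ \textbf{controls} $L^q$ if $\|\sum f_i\|_q\lesssim\|c\|_X$ for all admissible families, and if every $c\in X$ is the limit in $X$ of its restrictions to finite sets. The second property is clear, by dominated convergence, for all spaces used below.

\begin{lem}\label{red}
If $X$ controls $L^q$ and $Y\emb X_{\rho^k}$, then \eqref{E} holds, and $\iota$ can be taken to be injective.
\end{lem}

\begin{proof}
Let $f\in\D$, $f_i=\varphi_i(D)f$ and $c_i=\|f_i\|_p$. By \eqref{bern}, $\|\partial^\alpha f_i\|_p\lesssim\rho_i^kc_i$ for $|\alpha|\le k$. Hence
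\[
\Big\|\sum_{i\in F}f_i\Big\|_{W^{k,q}}\lesssim\|1_F\,\rho^kc\|_X\qquad\text{for all finite }F\subset I .
\]
So $\iota f=\sum_if_i$ converges unconditionally in $W^{k,q}$, and $\iota$ is bounded. If $\widehat f\in C_c^\infty(\OO)$, the sum is finite and equals $f$. Injectivity follows from $\varphi_l(D)\iota f=f_l$.
\end{proof}

\subsection{The case $p<q$}

\begin{proof}[Proof of Theorem \ref{main}(2c)]
Fix an admissible family with all $f_i\ne0$, and choose $t$ with $\max\{p,2\}\le t<q$. By \eqref{HY}, the linear map $a\mapsto\sum a_if_i/\tilde c_i$ is bounded from $L^{t'}(\mu)$ to $L^t$ and from $L^1(\mu)$ to $L^\infty$, uniformly in the family. By real interpolation \cite[Theorem 5.3.1]{BL}, it is bounded from $L^{q',q}(\mu)$ to $L^{q,q}=L^q$. Taking $a=\tilde c$, we see that $\mathcal L$ controls $L^q$.
\end{proof}

\begin{lem}\label{sep}
Let the grouping be separated and $1\le t<q$. Let finitely many $F_j\in L^t$ have spectra in $\xi_j+A_jB_C$, and put $y_j=W_j^{1/t-1/q}\|F_j\|_t$. Then $\|\sum F_j\|_q^q\lesssim\sum y_j^q$.
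\end{lem}

\begin{proof}
Put $\eta=\min\{\frac1t-\frac1q,\frac1q\}$. We first show
\begin{equation}\label{bil}
\|F_jF_l\|_{q/2}\lesssim D_{jl}^{-\eta}\,y_jy_l .
\end{equation}
Both sides are unchanged by modulations and scale in the same way under linear changes of variables. By the singular value decomposition, we may therefore assume that $F_j$ has spectrum in $B_C$ and $F_l$ has spectrum in $\mathrm{diag}(\tau_1,\dots,\tau_d)B_C$, where $\max\{\tau_1,\tau_1^{-1}\}\ge D_{jl}/2$. Now $W_j=1$ and $W_l=\prod\tau_\nu$.

Define $q_\pm\in[t,\infty]$ by $1/q_\pm=1/q\pm\eta$, and write $x=(x_1,x')$. The function $F_l$ is its own convolution with $W_l\,\psi(\tau_1x_1,\dots,\tau_dx_d)$, for a fixed Schwartz function $\psi$. Young's inequality for mixed norms gives
\[
\|F_l\|_{L^{q_\pm}_{x_1}L^q_{x'}}\lesssim\tau_1^{\mp\eta}\,y_l,\qquad\text{and likewise}\qquad\|F_j\|_{L^{q_\mp}_{x_1}L^q_{x'}}\lesssim y_j .
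\]
H\"older's inequality, with the better choice of sign, yields \eqref{bil}.

Let $n=\lceil q\rceil$ and $\varepsilon=\eta q/(2n)$. We have $(\sum|F_j|)^q\le(\sum|F_j|^{q/n})^n$. Expand the right-hand side, write $j_{n+1}=j_1$, and apply H\"older's inequality and \eqref{bil}:
\[
\Big\|\sum F_j\Big\|_q^q
\le\sum_{j_1,\dots,j_n}\int\prod_{\nu=1}^n|F_{j_\nu}F_{j_{\nu+1}}|^{\frac q{2n}}
\lesssim\sum_{j_1,\dots,j_n}\prod_{\nu=1}^nD_{j_\nu j_{\nu+1}}^{-\varepsilon}\prod_{\nu=1}^ny_{j_\nu}^{q/n}.
\]
The last product is at most $\frac1n\sum_\nu y_{j_\nu}^q$, so by cyclic symmetry we may replace it by $y_{j_1}^q$. We drop the factor $D_{j_nj_1}^{-\varepsilon}\le1$ and sum over $j_n,\dots,j_2$ in this order. Separation completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2a)]
By \eqref{mono}, we may take $s$ so close to $q'$ that $t=s'$ satisfies $\max\{p,2\}\le t<q$. For an admissible family put $F_j=\sum_{i\in I_j}f_i$. By \eqref{HY}, $\|F_j\|_t\lesssim\|\tilde c\|_{L^s(I_j,\mu)}$. Since $\frac1t-\frac1q=\frac1{q'}-\frac1s$, Lemma \ref{sep} shows that $K^s$ controls $L^q$.
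\end{proof}

\subsection{The case $p=q$}

There is now no room for Nikolskii's inequality, and we interpolate between $L^2$ and BMO instead. Fix a nested grouping and $\theta\in(0,1)$ with $\|A^{-n}\|\lesssim\theta^n$ for $n\ge0$.

By \cite[Section 2]{Bow}, there is an ellipsoid $\Delta$, centred at $0$, such that the sets $x+(A^T)^m\Delta$, $m\in\Z$, are the balls of a quasi-metric for which Lebesgue measure is doubling. Let $G^\#(x)$ be the supremum of the mean oscillations of $G$ over such balls containing $x$. Then
\begin{equation}\label{FS}
\|G^\#\|_2\lesssim\|G\|_2,\qquad\qquad\|G\|_q\lesssim\|G^\#\|_q\quad\text{for }G\in L^q .
\end{equation}
The first estimate is the maximal theorem. The second is the Fefferman--Stein inequality \cite{FS}; for general $A$ it follows from the dyadic version, applied to the cubes of \cite{Ch}.

\begin{prop}\label{paley}
Let $p=q$ and $\varepsilon>0$. Let $(f_i)_{i\in F}$ be an admissible family, and let $v_i>0$, $i\in F$, satisfy
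\begin{equation}\label{W}
\sum_{i\in F}v_i^2\le1,\qquad\sum_{i\in S}v_i\le\Big(\frac{\mu(S)}{W_j}\Big)^\varepsilon\quad\text{for all $j$ and all }S\subset I_j\cap F .
\end{equation}
Then $\|\sum f_i\|_q^q\lesssim\sum v_i^{2-q}\|f_i\|_q^q$, with a constant independent of $F$ and $v$.
\end{prop}

\begin{proof}
All indices below lie in $F$. Give $F\times\R^d$ the measure $v_i^2\,dx$, and for a function $g=(g_i)$ on this space put
\[
Hg=\sum_iv_i\,\varphi_i^*(D)g_i .
\]
By Plancherel's theorem and bounded overlap, $H$ is bounded on $L^2$. We claim that $\|(Hg)^\#\|_\infty\lesssim\|g\|_\infty$. Given this, the Marcinkiewicz theorem and \eqref{FS} yield $\|Hg\|_q^q\lesssim\sum v_i^2\|g_i\|_q^q$, and the choice $g_i=f_i/v_i$ proves the proposition.

So let $\|g\|_\infty\le1$. The functions $h_i=\varphi_i^*(D)g_i$ satisfy $\|h_i\|_\infty\lesssim1$ and have spectra in $Q_i^*$. We must bound the mean oscillation of $\sum v_ih_i$ over $x_0+(A^T)^{-m}\Delta$. The substitution $x=x_0+(A^T)^{-m}y$ replaces $\Q$ by $A^{-m}\Q$ and $j$ by $j-m$, and it preserves \eqref{W} and all constants. Thus we may assume that the ball is $\Delta$.

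Fix a Schwartz function $\psi$ with spectrum in $B_1$ and $|\psi|\ge1$ on $\Delta$. Then $\|\psi h_i\|_2\lesssim1$, and $\psi h_i$ has spectrum in $Q_i^*+B_1$. By \eqref{W} and Lemma \ref{enl}, $\sum_{i\in I_j}v_i\lesssim1$ for all $j$. We split the indices into three classes.

\emph{Case 1: $i\in I_j$ with $j\le0$.} Here $Q_i^*$ lies in a ball about $0$ of radius $\lesssim\theta^{|j|}$. By \eqref{bern}, this part of the sum has gradient $\lesssim\sum_{j\le0}\theta^{|j|}\lesssim1$.

\emph{Case 2: $i\in I_j$ with $j>0$, and $\|T_i^{-1}\|\le\delta$.} Then $Q_i^*+B_1\subset P_i$, and these sets have bounded overlap. The sum over all such $i$ therefore satisfies $\|\psi\sum v_ih_i\|_2^2\lesssim\sum v_i^2\le1$.

\emph{Case 3: $i\in I_j$ with $j>0$, and $\|T_i^{-1}\|>\delta$.} Let $I_j'$ be the set of these indices, and let $S_j(\xi)=\{i\in I_j':\xi\in Q_i^*+B_1\}$. We show that
\begin{equation}\label{count}
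\mu(S_j(\xi))\lesssim\theta^jW_j\qquad\text{for all }\xi\in\R^d .
\end{equation}
Let $i\in S_j(\xi)$. Denote the singular values of $T_i$ by $\tau_1\ge\dots\ge\tau_d$ and those of $A^j$ by $\alpha_1\ge\dots\ge\alpha_d$. Since $\|A^{-j}T_i\|\lesssim1$, we have $\tau_\nu\lesssim\alpha_\nu$. Moreover, $\tau_d<1/\delta$ and $\alpha_d\gtrsim\theta^{-j}\ge1$. The set $P_i\cap(\xi+B_2)$ contains a translate of $T_iB_\delta\cap B_1$, so
\[
|P_i\cap(\xi+B_2)|\gtrsim\prod_{\nu=1}^d\min\{\tau_\nu,1\}
=\frac{V_i}{\prod_\nu\max\{\tau_\nu,1\}}
\gtrsim\frac{V_i}{\alpha_1\cdots\alpha_{d-1}}
\gtrsim\frac{V_i}{\theta^jW_j}.
\]
Summing over $i$ and using bounded overlap gives \eqref{count}. By Plancherel's theorem, the Cauchy--Schwarz inequality and \eqref{W},
\[
\Big\|\psi\sum_{i\in I_j'}v_ih_i\Big\|_2^2
\lesssim\sup_\xi\Big(\sum_{i\in S_j(\xi)}v_i\Big)\sum_{i\in I_j'}v_i\|\psi h_i\|_2^2
\lesssim\theta^{j\varepsilon}.
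\]
The square roots of these bounds are summable over $j>0$.

Thus the first part has bounded oscillation on $\Delta$, and the other two are bounded in $L^2(\Delta)$. This proves the claim.
\end{proof}

It remains to adapt the numbers $v_i$ to the given family.

\begin{prop}\label{ros}
Let $p=q$ and $s>q'$. For a nested grouping, every admissible family satisfies
\[
\Big\|\sum f_i\Big\|_q\lesssim\|c\|_{K^s}+\|c\|_{\ell^2}.
\]
\end{prop}

\begin{proof}
By \eqref{mono} we may assume $s\le q$, and we discard the indices with $c_i=0$. Put $\vartheta=(q-s)/(q-2)$. The assumption $s>q'$ is equivalent to $\vartheta<s$. For $i\in I_j$ define
\[
m_j=\Big(\frac1{W_j}\sum_{l\in I_j}V_l\,\tilde c_l^{\,s}\Big)^{1/s},\qquad
z_i=\frac{V_i}{W_j}\Big(\frac{\tilde c_i}{m_j}\Big)^\vartheta,\qquad
v_i=\min\Big\{z_i,\frac{c_i}{\|c\|_{\ell^2}}\Big\}.
\]
H\"older's inequality gives $\sum_{i\in S}z_i\le(\mu(S)/W_j)^{1-\vartheta/s}$ for $S\subset I_j$. Hence \eqref{W} holds with $\varepsilon=1-\vartheta/s$. Since $c_i^q=V_i^{q-1}\tilde c_i^{\,q}$ and $\vartheta(2-q)=s-q$,
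\[
\sum_{i\in I_j}z_i^{2-q}c_i^q=W_j^{q-2}m_j^{q-s}\sum_{i\in I_j}V_i\,\tilde c_i^{\,s}=W_j^{q-1}m_j^q .
\]
The sum of the right-hand side over $j$ is $\|c\|_{K^s}^q$. Also $\sum_i(c_i/\|c\|_{\ell^2})^{2-q}c_i^q=\|c\|_{\ell^2}^q$. Therefore $\sum v_i^{2-q}c_i^q\le\|c\|_{K^s}^q+\|c\|_{\ell^2}^q$, and Proposition \ref{paley} applies.
\end{proof}

Together with Lemma \ref{red}, this proves Theorem \ref{main}(2b).

\begin{rem}\label{sum}
If two spaces control $L^q$, then so does their sum, as one sees by splitting each $f_i$ proportionally. For $p=q$ it is therefore enough that $Y\emb(\ell^{q'}+(K^s\cap\ell^2))_{\rho^k}$. This contains the sufficient condition of \cite{V}.
\end{rem}

\section{Necessary Conditions}\label{s4}

We now prove Theorem \ref{main}(1). Assume \eqref{E}. The inequality $p\le q$ is \cite[Theorem 4.4]{V}. For the other two assertions we use test functions, whose frequencies are provided by the next lemma.

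\begin{lem}\label{pts}
There are points $\zeta_i$ such that $\zeta_i+T_iB_{\delta/4}\subset P_i$, and $\langle\xi\rangle\asymp\rho_i$ on this ellipsoid.
\end{lem}

\begin{proof}
Pick $\eta_i\in Q_i$ and a unit vector $z$ with $|T_iz|=\|T_i\|$. By the parallelogram law, one of the points $\zeta_i=\eta_i\pm\frac\delta2T_iz$ satisfies $|\zeta_i|\ge\max\{|\eta_i|,\frac\delta2\|T_i\|\}$. As $|\eta_i-b_i|\lesssim\|T_i\|$, we get $|\zeta_i|\asymp|b_i|+\|T_i\|$. The ellipsoid lies in $\eta_i+T_iB_\delta\subset P_i$, and on it $|\xi-\zeta_i|\le|\zeta_i|/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $c\in Y\cap\ell_0$. Fix a nonzero $\gamma\in C_c^\infty(B_{\delta/4})$ with $\gamma\ge0$, and define $\gamma_i$ by $\widehat\gamma_i(\xi)=\gamma(T_i^{-1}(\xi-\zeta_i))$. Then $\|\gamma_i\|_p\asymp V_i^{1-1/p}$. Put
\[
F_j=\sum_{i\in I_j}\tilde c_i\gamma_i,\qquad G_j=\langle D\rangle^kF_j .
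\]
The function $\widehat G_j$ is nonnegative and supported in $\xi_j+A_jB_{C'}$. By Lemma \ref{pts} and \eqref{nik},
\[
\sum_{i\in I_j}V_i\rho_i^k\tilde c_i\asymp\int\widehat G_j=G_j(0)\lesssim W_j^{1/q}\|G_j\|_q .
\]
For arbitrary points $x_j$, \eqref{test} gives $\|\sum_jF_j(\cdot-x_j)\|_\D\lesssim\|c\|_Y$. Hence $\|\sum_jG_j(\cdot-x_j)\|_q\lesssim\|c\|_Y$. As the mutual distances of the $x_j$ tend to infinity, the left-hand side tends to $(\sum_j\|G_j\|_q^q)^{1/q}$. Since $\frac1{q'}-1=-\frac1q$, we obtain $\|\rho^kc\|_{K^1}\lesssim\|c\|_Y$.

Now let $p=q$. Fix a Schwartz function $\psi$ with spectrum in $B_1$ and $\|\psi\|_q=1$, and put
\[
g_i(x)=c_i\,e(\zeta_i\cdot x)\,\eta^{d/q}\psi(\eta x).
\]
If $\eta>0$ is small, depending on the support of $c$, then $g_i$ has spectrum in $P_i$. By \eqref{test}, $\|\sum\pm\partial^\alpha g_i\|_q\lesssim\|c\|_Y$ for $|\alpha|\le k$ and all choices of signs. We average the $q$-th powers over the signs. Since $q\ge2$, Jensen's inequality gives
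\[
\Big\|\Big(\sum_i|\partial^\alpha g_i|^2\Big)^{1/2}\Big\|_q\lesssim\|c\|_Y .
\]
By the Leibniz rule, the left-hand side tends to $(\sum_i|c_i(2\pi\zeta_i)^\alpha|^2)^{1/2}$ as $\eta\to0$. Summing the squares over $|\alpha|\le k$, we get $\|\rho^kc\|_{\ell^2}\lesssim\|c\|_Y$.
\end{proof}

\section{Characterization for $Y=\ell^r_u(I)$}\label{s5}

For weighted Lebesgue spaces, each condition of Theorem \ref{main} is a summability condition on one explicit sequence. We use the notation \eqref{lambda} and the following fact \cite[Lemma 5.1]{V}: multiplication by a sequence $a$ is bounded from $\ell^r$, or equivalently from $\ell^r\cap\ell_0$, to $\ell^s$ if and only if $a\in\ell^{s\cdot(r/s)'}$.

\begin{lem}\label{hol}
Let $1\le s<r\le\infty$ and $\frac1t=\frac1s-\frac1r$. Each of the embeddings $\ell^r_u\emb K^s_{\rho^k}$ and $\ell^r_u\cap\ell_0\emb K^s_{\rho^k}$ is equivalent to $\lambda(t)\in\ell^{q\cdot(r/q)'}(J)$.
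\end{lem}

\begin{proof}
Put $x_i=u_i|c_i|$. The $j$-th term in the norm $\|\rho^kc\|_{K^s}$ is
\[
W_j^{\sigma-1/t}\,\big\|(V_i^{1/t}\Omega_ix_i)_{i\in I_j}\big\|_{\ell^s}.
\]
By H\"older's inequality it is at most $\lambda_j(t)\|x\|_{\ell^r(I_j)}$, and the constant $\lambda_j(t)$ is optimal already for finitely supported $x$. So both embeddings say that multiplication by $\lambda(t)$ maps $\ell^r(J)$ boundedly to $\ell^q(J)$.
\end{proof}

The value $s=1$ corresponds to $t=r'$, and $s>q'$ corresponds to $t>1/\sigma$. Theorem \ref{main} thus takes the following form.

\begin{cor}\label{two}
Let $Y=\ell^r_u$ with $r>q'$.
\begin{enumerate}
\item If \eqref{E} holds, then $p\le q$ and $\lambda(r')\in\ell^{q\cdot(r/q)'}$ for every grouping. If $p=q$, then also $\rho^k/u\in\ell^{2\cdot(r/2)'}$.
\item Let $\lambda(t)\in\ell^{q\cdot(r/q)'}$ for some $t\in(1/\sigma,\infty)$. Then \eqref{E} holds if $p<q$ and the grouping is separated. It also holds if $p=q$, the grouping is nested and $\rho^k/u\in\ell^{2\cdot(r/2)'}$.
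\end{enumerate}
\end{cor}

Under \eqref{RH} the conditions in (1) and (2) coincide. This proves Theorem \ref{char}.

\section{Sharpness of the Criteria}\label{s6}

This section contains the proof of Theorem \ref{sharp}. Here $\Q=\U$, $p\le q$, $V_i=1$ and $\rho_i=2+|i|$. We begin with a standard transference to Fourier series.

\begin{lem}\label{tr}
\textup{(1)} If \eqref{E} holds, then
\begin{equation}\label{tor}
\Big\|\sum c_i\,e(i\cdot x)\Big\|_{L^q([0,1]^d)}\lesssim\|\rho^{-k}c\|_Y\qquad\text{for all }c\in Y\cap\ell_0 .
\end{equation}
\textup{(2)} If $\Gamma$ is a $\Lambda(q)$ set with constant $L$, then $\|\sum f_i\|_q\lesssim L\|c\|_{\ell^2}$ for every admissible family indexed by a subset of $\Gamma$.
\end{lem}

\begin{proof}
(1) Let $\psi$ be a Schwartz function with spectrum in $B_1$ and $|\psi|\ge1$ on $[0,1]^d$. Put $g_i=\langle D\rangle^{-k}(c_i\,e(i\cdot x)\psi)$. The functions $\rho_i^k\langle\xi+i\rangle^{-k}\widehat\psi(\xi)$ form a bounded set in $C_c^\infty$, so $\|g_i\|_p\lesssim\rho_i^{-k}|c_i|$. Now apply \eqref{test} and \eqref{E} to $\sum g_i$.

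(2) Put $g_i=e(-i\cdot x)f_i$ and $G(x,y)=\sum_ie(i\cdot x)g_i(y)$. If $x$ lies in a unit cube $Z$ of the integer grid, Sobolev's inequality gives $|G(x,x)|^q\lesssim\sum_{|\alpha|\le d}\int_Z|\partial_y^\alpha G(x,y)|^q\,dy$. Integrate over $x\in Z$, use the $\Lambda(q)$ inequality and sum over $Z$. This yields
\[
\Big\|\sum f_i\Big\|_q\lesssim L\sum_{|\alpha|\le d}\Big\|\Big(\sum_i|\partial^\alpha g_i|^2\Big)^{1/2}\Big\|_q .
\]
Minkowski's inequality, \eqref{bern} and \eqref{nik} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Choose $\tau$ with $(\frac12-\frac1r)_+<\tau<\frac1{q'}-\frac1r$. Let $n$ run through all sufficiently large powers of $2$. Put $R_n=8^n$, $d_n=8(d+1)n$ and
\[
\Gamma_n=\{(R_n+2^ld_n)\mathbf e_1:1\le l\le n\},\qquad
\Gamma_n'=\{(R_n+ld_n)\mathbf e_1:1\le l\le n\}.
\]
The balls $g+B_{d_n/2}$, $g\in\Gamma_n$, are pairwise disjoint and lie in $Z_n=R_n\mathbf e_1+B_{2^{n+1}d_n}$. The same is true for $\Gamma_n'$. The sets $Z_n$ are disjoint, and $|i|/R_n\to1$ uniformly on $Z_n$. Define
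\[
z_i=\begin{cases}
\rho_i^{-d-1}+n^{-\tau}2^{-|i-g|},&\text{if }|i-g|<d_n/2\text{ for some $n$ and some }g\in\Gamma_n,\\
\rho_i^{-d-1},&\text{otherwise},
\end{cases}
\]
and define $z'$ in the same way from the sets $\Gamma_n'$. Since $2^{-d_n/2}\le R_n^{-d-1}$, both $z$ and $z'$ are moderate. Put $u=\rho^k/z$.

Let $\pi$ permute each $Z_n\cap\Z^d$, translating the ball about the $l$-th point of $\Gamma_n'$ onto the ball about the $l$-th point of $\Gamma_n$. Let $\pi$ be the identity elsewhere. Then $|\pi(i)|/|i|\to1$ and $u\circ\pi\asymp\rho^k/z'$. In particular, $u\circ\pi$ is moderate.

By \eqref{LP}, $\{2^l:l\in\N\}$ is a $\Lambda(q)$ set. Hence the sets $\Gamma_n+h$, $h\in\Z^d$, are $\Lambda(q)$ sets with a common constant. Let $\Gamma_0$ be the set of indices outside the balls about the points of $\bigcup\Gamma_n$. By Lemma \ref{tr}(2), the norm
\[
\|c\|_X=\|c\|_{\ell^1(\Gamma_0)}+\sum_n\sum_{|h|<d_n/2}\|c\|_{\ell^2(\Gamma_n+h)}
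\]
controls $L^q$. Moreover,
\[
\|\rho^kc\|_X\le\|c\|_{\ell^r_u}\Big(\sum_i\rho_i^{-d-1}+\sum_{n,h}n^{-\tau+(\frac12-\frac1r)_+}2^{-|h|}\Big)\lesssim\|c\|_{\ell^r_u}.
\]
So \eqref{E} holds for $\ell^r_u$. For $Y=\ell^r_{u\circ\pi}$, test \eqref{tor} with $c=1_{\Gamma_n'}$. The left-hand side is the norm of a Dirichlet kernel, so it is $\asymp n^{1/q'}$. The right-hand side is $\lesssim n^{\tau+1/r}$. Thus \eqref{E} fails.

(2) Necessity follows from \eqref{tor}. Conversely, let $\Gamma$ be a $\Lambda(q)$ set. Partition $\Z^d$ into sets $\Gamma^h\subset\Gamma+h$, $h\in\Z^d$, such that $\dist(i,\Gamma)=|h|$ on $\Gamma^h$. By Lemma \ref{tr}(2), the norm $\|c\|_X=\sum_h\|c\|_{\ell^2(\Gamma^h)}$ controls $L^q$. Since $\|\rho^kc\|_X\le\sum_h2^{-|h|}\|c\|_{\ell^2_u}$, Lemma \ref{red} applies.

(3) By Bourgain's theorem \cite{Bou}, any $N$ points of $\Z^d$ contain a $\Lambda(q)$ set with $\lceil N^{2/q}\rceil$ elements and with a constant depending only on $q$. Choose such a set $S_j$ in the cube $2^j\mathbf e_1+\{0,\dots,2^j-1\}^d$, so that $N=2^{jd}$. By \eqref{LP}, $\Gamma=\bigcup_{j\ge1}S_j$ is a $\Lambda(q)$ set. Hence \eqref{E} holds for the space $Y=\ell^2_u$ of part (2). But $c=\rho^{-k}1_{S_j}$ satisfies
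\[
\frac{\|\rho^kc\|_{K^s}}{\|c\|_Y}\gtrsim N^{\frac1{q'}-\frac1s}\,N^{\frac2q(\frac1s-\frac12)}=N^{(1-\frac2q)(1-\frac1s)},
\]
which is unbounded if $s>1$.

Finally, take the $\U$-regular space $Y=(K^{q'}\cap\ell^2)_{\rho^k}$, and let $c$ be the indicator of
\[
\{(4^jM+l)\mathbf e_1:1\le j,l\le M\}.
\]
The right-hand side of \eqref{tor} is $\lesssim M^{1/q}M^{1/q'}+M=2M$. The sum on the left is the product of $\sum_le(lx_1)$ and $\sum_je(4^jMx_1)$. The interval $|x_1|\le1/(8M)$ is a full period of the second factor, and the first factor has modulus $\gtrsim M$ there. So the left-hand side is $\gtrsim M^{1/q'+1/2}$. As $q'<2$, \eqref{E} fails.
\end{proof}

\begin{rem}
In Theorem \ref{main}(2b), ``nested'' cannot be weakened to ``separated''. Take the product of the dyadic and the uniform covering of the line, grouped into dyadic rectangles, with $k=0$ and $Y=K^s\cap\ell^2$. With $\psi$ as in the proof of Lemma \ref{tr}(1), the function $\psi(x)\sum_{n=1}^M\sum_{m=M}^{2M-1}e(2^nx_1+mx_2)$ has norm $\lesssim M$ in $\D$ and norm $\gtrsim M^{1/2+1/q'}$ in $L^q$.
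\end{rem}

\section{Applications}\label{s7}

We now decide \eqref{E} for all spaces considered in \cite[Section 7]{V}, and for some others. Their descriptions as decomposition spaces are taken from the papers cited. We keep the assumption $2<q<\infty$, since the other values of $q$ are covered by \cite{V}. For the same reason, the proofs only treat $r>q'$.

\begin{example}[Besov spaces and coorbit spaces of the diagonal group]
For homogeneous and inhomogeneous Besov spaces, isotropic or anisotropic, $T_j=A^j$ and $b_j=0$ with an expansive matrix $A$ \cite{BF}. So the trivial grouping is nested. For the diagonal group \cite[Example 7.6]{V}, the $T_i$ are the diagonal matrices with entries $\pm2^{n_1},\dots,\pm2^{n_d}$, and the trivial grouping is separated. In both cases every weight is flat, with $\lambda=w/u$.

For every moderate weight $u$ and every $r$, the embedding \eqref{E} holds if and only if
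\[
p<q\ \text{ and }\ w/u\in\ell^{q\cdot(r/q)'},\qquad\text{or}\qquad p=q\ \text{ and }\ w/u\in\ell^{2\cdot(r/2)'}.
\]
This follows from Theorem \ref{char} and Corollary \ref{two}(1), except for sufficiency when $p=q$ for the diagonal group. There, \eqref{LP}, applied in each coordinate in turn, shows that $\ell^2$ controls $L^q$. In particular, the gap in \cite{BF} is closed.
\end{example}

\begin{example}[$\alpha$-modulation, wave packet and shearlet smoothness spaces]
Let $\Q$ be any regular covering of $\R^d$ such that $\langle\xi\rangle\asymp\rho_i$ on $Q_i$ and $V_i\asymp\rho_i^\nu$, where $\nu\le d$. Let $u_i\asymp\rho_i^\beta$. We claim that \eqref{E} holds for $Y=\ell^r_u$ if and only if $p\le q$ and
\begin{equation}\label{poly}
\beta\ge\beta_0:=k+\nu\Big(\frac1p-\frac1q\Big)+(d-\nu)\Big(\frac1{q'}-\frac1r\Big)_+,
\end{equation}
where the inequality must be strict if $r>q$, and also if $\nu=d$, $p=q$ and $r>2$.

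To see this, use the nested grouping $I_j=\{i:2^{L(j-1)}<\rho_i\le2^{Lj}\}$, $j\ge1$, with $A=2^L\id$. If $L$ is large, the sets $Q_i$ with $i\in I_j$ cover the shell $1\le2^{-L(j-1/2)}\langle\xi\rangle\le2$. Hence $\mu(I_j)\asymp W_j$, the weight is flat, and $\lambda_j\asymp2^{Lj(\beta_0-\beta)}$. The norm of $\rho^k/u$ in $\ell^{2\cdot(r/2)'}(I_j)$ is comparable to $2^{Lj[k-\beta+(d-\nu)(1/2-1/r)_+]}$. If $p=q$ and $\nu<d$, this decays geometrically under \eqref{poly}, because $(\frac12-\frac1r)_+<\sigma$. The claim now follows from Theorem \ref{char}.

The choice $\nu=\alpha d$ gives the $\alpha$-modulation spaces. The wave packet spaces of \cite{BV} are also of this type. For $d=2$ and $\nu=\frac32$ we obtain the shearlet smoothness spaces: $\mathcal S^{p,r}_\beta(\R^2)\emb W^{k,q}(\R^2)$ if and only if $p\le q$ and
\[
\beta\ge k+\frac32\Big(\frac1p-\frac1q\Big)+\frac12\Big(\frac1{q'}-\frac1r\Big)_+,\qquad\text{with strict inequality if }r>q .
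\]
This is the conjecture in \cite[Example 7.4]{V}, for all $p\le q$.
\end{example}

\begin{example}[Shearlet coorbit spaces]
Consider the coorbit spaces of \cite[Example 7.5]{V}, and write $\kappa\in\R$ for the anisotropy parameter, called $c$ there. The index set is $\Z^2\times\{\pm1\}$, and $Q_i=T_iQ$, where $Q=\{(x,y):\frac12<x<2,\ |y|<x\}$ and
\[
T_{n,m,\pm}=\pm\begin{pmatrix}2^n&0\\2^{n\kappa}m&2^{n\kappa}\end{pmatrix},\qquad
u_{n,m,\pm}=2^{-n(1+\kappa)(\frac12-\frac1r)-n\alpha}\,\|T_{n,m,\pm}\|^\beta .
\]
Put $\gamma=\alpha+(1+\kappa)(\frac12-\frac1r+\frac1p-\frac1q)$ and let $r>q'$. We claim that \eqref{E} holds for $Y=\ell^r_u$ if and only if $p\le q$ and, for both $z=\beta$ and $z=\beta-k$,
\begin{equation}\label{sh}
\begin{cases}
\kappa z\le\gamma\le z-(1-\kappa)\sigma,&\text{if }\kappa<1,\\
z+(\kappa-1)\sigma\le\gamma\le\kappa z\ \text{ and }\ z\ge\sigma,&\text{if }\kappa\ge1,
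\end{cases}
\end{equation}
subject to two provisos:
\begin{enumerate}
\item[(i)] if $r>q$, all inequalities are strict;
\item[(ii)] if $p=q$ and $r>2$, then $\gamma\ne\kappa z$.
\end{enumerate}
Thus for $p=q$ the two ends of the interval behave differently. One end is admissible for $r\le2$, and the other for $r\le q$.

For $(n,l)\in\Z\times\N_0$, let $I_{n,l}$ consist of the indices $(n,m,\pm)$ with $2^l\le1+|m|<2^{l+1}$, and let $A_{n,l}=\mathrm{diag}(2^n,2^{n\kappa+l})$. This is a separated grouping with $|I_{n,l}|\asymp2^l$. On $I_{n,l}$ we have $\|T_i\|\asymp2^{\max\{n,n\kappa+l\}}$. So the weight is flat, and for $i\in I_{n,l}$,
\[
\lambda_{n,l}\asymp2^{l\sigma}\frac{w_i}{u_i}\asymp\sum_{z\in\{\beta,\beta-k\}}2^{E_z(n,l)},\qquad
E_z(n,l)=\gamma n+\sigma l-z\max\{n,n\kappa+l\}.
\]
Regard $E_z$ as a positively homogeneous function on the half-plane $l\ge0$. If $\kappa=1$, it equals $(\gamma-z)n+(\sigma-z)l$. If $\kappa\ne1$, it is linear on each of the two sectors into which the ray $n=n\kappa+l$ divides the half-plane, and
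\begin{align*}
\kappa<1:&\quad E_z(-1,0)=\kappa z-\gamma,&&E_z(1,0)<E_z(1,1-\kappa)=\gamma-z+(1-\kappa)\sigma,\\
\kappa>1:&\quad E_z(1,0)=\gamma-\kappa z,&&E_z(-1,0)<E_z(-1,\kappa-1)=z-\gamma+(\kappa-1)\sigma .
\end{align*}
Hence \eqref{sh} says that both functions $E_z$ are nonpositive, that is, that $\lambda$ is bounded. The strict inequalities say that both are negative away from the origin. This is equivalent to $\lambda\in\ell^t$ for one, and then for every, $t<\infty$.

For $p<q$, the claim now follows from Theorem \ref{char}. Let $p=q$. Corollary \ref{two}(1) shows that \eqref{sh} and (i) are necessary. If $\gamma=\kappa z$, then $E_z$ vanishes on a ray with $l=0$, so $\rho_i^k/u_i\gtrsim1$ for infinitely many $i$. This gives the necessity of (ii). For sufficiency we distinguish two cases.

\emph{Case 1: $r\le2$ or $r>q$.} Then $\lambda\in\ell^{2\cdot(r/2)'}$. On the sets of the group $I_{n,l}$ we have $|\xi_1|\asymp2^n$ and, if $l\ge2$, also $|\xi_2|\asymp2^{n\kappa+l}$. Apply \eqref{LP} in the first variable, then in the second, and then \eqref{HY}. This shows that
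\[
\|c\|_X=\Big(\sum_{n,l}\|c\|_{\ell^{q'}(I_{n,l})}^2\Big)^{1/2}
\]
controls $L^q$. Since $\|\rho^kc\|_{\ell^{q'}(I_{n,l})}\lesssim\lambda_{n,l}\|uc\|_{\ell^r(I_{n,l})}$, Lemma \ref{red} applies.

\emph{Case 2: $2<r\le q$.} By (ii), $\kappa\ne1$ and each $E_z$ is negative on both rays with $l=0$. Therefore $\lambda_{n,l}\lesssim2^{-\varepsilon h}$ for some $\varepsilon>0$, where $h=|n\kappa+l-n|$. The norm of $\rho^k/u$ in $\ell^{2\cdot(r/2)'}(I_{n,l})$ is comparable to $2^{-l(1/q'-1/2)}\lambda_{n,l}$. This decays geometrically in $|n|+l$, so $\rho^k/u\in\ell^{2\cdot(r/2)'}$.

Now merge the groups with $j-1<\max\{n,n\kappa+l\}\le j$ into a single group. This is a nested grouping with $A=2\,\id$, and $2^{2j}/W_{n,l}\asymp2^h$. Its sequence $\lambda'(t)$ satisfies
\[
\lambda_j'(t)^t\asymp\sum_{(n,l)}2^{h(\sigma t-1)}\lambda_{n,l}^t\lesssim\sum_{(n,l)}2^{h(\sigma t-1-\varepsilon t)},
\]
where the sums run over the merged groups. For each $j$, only boundedly many of these have a given value of $\lfloor h\rfloor$. So $\lambda'(t)$ is bounded if $t>1/\sigma$ is close enough to $1/\sigma$. Since $r\le q$, Corollary \ref{two}(2) gives \eqref{E}.
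\end{example}

\begin{rem}[Concluding remarks]
We have not characterized \eqref{E} for arbitrary weights. By Theorem \ref{sharp}(2), this would include a characterization of the $\Lambda(q)$ sets. For general $Y$, what remains is the range of exponents between $1$ and $q'$ in Theorem \ref{main}, and by Theorem \ref{sharp}(3) this range cannot be narrowed. For $p=q$ and groupings that are separated but not nested, we have no general criterion. The last example shows how such a case can sometimes be reduced to a nested one.
\end{rem}

\end{document}
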